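\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}\newcommand{\W}{\mathcal{W}}
\newcommand{\Lb}{\overline{L}}\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathsf{x}}\newcommand{\zz}{\mathsf{z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title[Weak Cartan-Tanaka connections]{Weak Cartan-Tanaka connections and sphericity\\
of $\CC^3$ strongly pseudoconvex hypersurfaces $M^3\subset\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Summary Statement of the Results}

\begin{Theorem}\label{main}
Let $M^3\subset\C^2$ be a Levi nondegenerate hypersurface of class $\CC^3$,
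given in coordinates $(z,w)=(x+iy,u+iv)$ by $v=\varphi(x,y,u)$. On $M$, where
$w=u+i\varphi$, introduce the vector fields:
\[
L:=\partial_z+\frac{i\varphi_z}{1-i\varphi_u}\,\partial_u,\qquad
T:=\frac1{w_u}\,\partial_u,\qquad V:=w_u\Lb;
\]
introduce the $\CC^2$ function $p:=Lw$ and its three derivatives:
\[
F:=Lp,\qquad \ell:=\Lb p\neq0,\qquad q:=Tp;
\]
set:
\[
Z:=\ell^{-1}\Lb,\quad Y:=T-qZ,\quad G:=ZF,\quad r:=Z\ell,\quad
\sigma:=q-\tfrac13G,\quad\lambda:=2i\arctan\varphi_u;
\]
and form, with derivatives taken in the sense of distributions:
\begin{equation}\label{defs}
\begin{gathered}
R:=ZG,\qquad \beta:=YF-\tfrac13LG+\tfrac29G^2,\qquad
\gamma:=\tfrac13YG-\tfrac16LR+\tfrac1{36}Z(G^2),\\
\boxed{\ S:=\Lb\Big(\frac R\ell\Big)+\frac{L(r^2)+4r\,T\ell}{2\ell^2},
\qquad \K:=VS.\ }
\end{gathered}
\end{equation}

\smallskip\noindent{\bf First assertion (the connection).}
When $\varphi$ is $\CC^\infty$, the normal regular Cartan-Tanaka connection of
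$M$ is induced by the linear connection on $M\times\C^3$ whose matrices along
$\Lb$, $L$, $\partial_u$ are:
\begin{equation}\label{hatomega}
\begin{gathered}
\begin{pmatrix}0&0&0\\0&0&1\\0&0&r\end{pmatrix},\qquad
\begin{pmatrix}0&1&0\\ \beta&\frac13G&0\\
\frac12\Lb\beta&\frac16\Lb G&\frac23G-q\end{pmatrix},\\
\begin{pmatrix}0&0&w_u/\ell\\ w_u\gamma&\frac16w_uR&w_u\sigma/\ell\\
V\gamma&\frac16VR&\ell_u/\ell-\frac16w_uR\end{pmatrix},
\end{gathered}
\end{equation}
and whose parallel Hermitian form is:
\begin{equation}\label{hath}
|\ell|^{2/3}\begin{pmatrix}0&0&-1\\0&1&-\sigma\\
-1&-\overline\sigma&\frac16\operatorname{Re}\Lb G-\frac12\ell\,T\lambda
\end{pmatrix}.
\end{equation}
Its essential curvature is a nowhere zero multiple of $\K$. When $\varphi$ is
only $\CC^3$, all these entries and $\K$ are well defined distributions, and
they converge whenever $\varphi$ converges in $\CC^3$.

\smallskip\noindent{\bf Second assertion (flatness).}
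For $\varphi$ of class $\CC^3$, the following are equivalent:
\begin{itemize}
\item[{\bf (A)}] $\K=0$ as a distribution;
\item[{\bf (B)}] the successive weak derivatives $Z^2F$, $Z^3F$ are continuous,
and $Z^4F=0$;
\item[{\bf (C)}] near each point of $M$, there is a map to $\C^2$, holomorphic
on the pseudoconvex side, of class $\CC^{2,1/2}$ and of nonzero Jacobian up to
$M$, which sends $M$ diffeomorphically onto an open subset of the unit sphere;
\item[{\bf (D)}] each point of $M$ has a connected neighborhood which admits a
nonconstant continuous CR map into the unit sphere.
\end{itemize}

\smallskip\noindent{\bf Third assertion (optimality).}
Let $\Xi$ be any smooth nowhere zero function of Levi nondegenerate $2$-jets.
There are smooth Levi nondegenerate $\varphi_\eps$ and $\varphi_0$, with
$\varphi_\eps$ bounded in $\CC^3$ and $\varphi_\eps\to\varphi_0$ in
$\CC^{2,\alpha}$ for every $\alpha<1$, such that
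$\Xi(j^2\varphi_\eps)\K(\varphi_\eps)$ does not converge to
$\Xi(j^2\varphi_0)\K(\varphi_0)$ as a distribution.
\end{Theorem}

The connection goes back to \'Elie Cartan \cite{Ca2}. Aghasi, Merker and
Sabzevari \cite{AMS} made it effective in terms of $\varphi\in\CC^6$, and they
deduced a sphericity criterion for real analytic $M$. Shorter expressions of
the curvature are due to Merker \cite{Me} in the analytic case, to Sabzevari
and Merker \cite{SM}, and to Ebenfelt and Zaitsev \cite{EZ}. All of them are
functions of the $6$-jet of $\varphi$.

The closest earlier work is that of Kossovskiy and Zaitsev \cite{KZ}, whose
$\theta$, $\Phi$ and basic regularizing field are the above $p$, $F$ and $Z$.
They prove that vanishing of the curvature characterizes sphericity in class
$\CC^6$. In class $\CC^k$ with $k>7/2$, they prove that $M$ is spherical if and
only if $F,ZF,Z^2F,Z^3F$ are all $\CC^1$ and $Z^4F=0$. For
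$2\leqslant k\leqslant7/2$ they obtain this as a sufficient condition only,
while they show that {\bf (B)} is necessary for a $\CC^2$ equivalence with the
sphere.

Theorem~\ref{main} goes further in three ways. The connection and the curvature
exist on \emph{every} $\CC^3$ hypersurface, spherical or not. Sphericity is
characterized down to $\CC^3$ by one equation, with no side condition of
regularity. And no exponent smaller than $3$ allows a continuous extension of
the curvature. We do not treat the class $\CC^{2,1}$, and the third assertion
does not exclude sphericity criteria of another nature below $\CC^3$.

\begin{Corollary}
{\rm (i)} A Levi nondegenerate $\CC^3$-limit of hypersurfaces whose curvatures
$\K$ tend to $0$ as distributions is spherical.
{\rm (ii)} A spherical $\CC^3$ hypersurface which is rigid, $\varphi_u\equiv0$,
is real analytic.
\end{Corollary}

\proof
Part (i) combines the first two assertions. In (ii), by {\bf (B)}, the
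coefficients $a_k$ of the polynomial
$\sum_{k\leqslant3}(\xi-p)^kZ^kF/k!$ in $\xi$ are continuous, CR and
independent of $u$, hence holomorphic in $z$. So $p=2i\varphi_z$ is a $\CC^2$
solution of the analytic elliptic equation $p_z=\sum a_k(z)p^k$, and is
therefore analytic \cite{Mo}.
\endproof

Part (ii) extends a theorem of Isaev and Merker \cite{IM} on smooth rigid
hypersurfaces.

Several tools are borrowed. The matrices of Subsection~\ref{ss-curv} are
Cartan's projective connection \cite{Ca1} for the equation $w''=F$ of the Segre
curves, and $\Lambda$ there is the invariant of Liouville and Tresse. Writing
$r\,Lr$ as $\frac12L(r^2)$ is the device behind the very weak Hessian
determinant. Lemma~\ref{commutator} is a commutator estimate in the manner of
\cite{CET}. The extension of CR distributions through a
$\overline\partial$-equation follows \cite{AH}, and for Cauchy-Leray integrals
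on rough boundaries one may consult \cite{LS}. Lastly, the exponent $5/2$ in
{\bf (C)} is that of Khurumov's theorem \cite{Kh} on the regularity of a given
equivalence. What is new here is that {\bf (A)} produces an equivalence.

\section{Initial Frames on a Hypersurface of Class $\CC^3$}

\subsection{Rules of computation}\label{ss-rules}
Let $\D_k$ be the space of distributions which are locally of the form
$\sum_{|\alpha|\leqslant k}\partial^\alpha f_\alpha$ with continuous
$f_\alpha$. Convergence in $\D_k$ means that the $f_\alpha$ can locally be
chosen uniformly convergent. By Leibniz' formula, $\D_k$ pairs with $\CC^k_c$,
it is a module over $\CC^k$, and a vector field with $\CC^k$ coefficients maps
$\D_{k-1}$ to $\D_k$. The fields $L,\Lb,T,V$ are $\CC^2$, while $Y,Z$ are
$\CC^1$. With $J:=w_u\ell$, the two fields:
\begin{equation}\label{divfree}
JZ=V=w_u\partial_{\bar z}-w_{\bar z}\partial_u,\qquad
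JY=p_{\bar z}\partial_u-p_u\partial_{\bar z}
\end{equation}
are divergence free. In particular, $Vf:=(w_uf)_{\bar z}-(w_{\bar z}f)_u$ also
maps $\D_2$ to $\D_3$. We call $f\in\D_2$ a \emph{CR distribution} if $Vf=0$.
Integrals over $M$ are taken with respect to $dx\,dy\,du$.

All these operations are jointly continuous. Hence an identity which holds for
smooth data remains true for rough data, provided that each of its terms is
defined by the above rules. Inspection of \eqref{defs} gives:
\[
G,r\in\CC^0,\qquad R,\beta\in\D_1,\qquad\gamma,S\in\D_2,\qquad\K\in\D_3,
\]
and the rules also define each entry of \eqref{hatomega} and \eqref{hath}.
This proves the last sentence of the first assertion.

We write $f_\eps$ for the standard mollification of $f$. Recall Friedrichs'
lemma: if $X$ is a $\CC^1$ field and if $f$ and $Xf$ are continuous, then
$Xf_\eps\to Xf$ locally uniformly. Thus the product rule and the chain rule for
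$X$ hold among such functions.

\subsection{Brackets}
We have $Lz=1$ and $L\bar z=L\bar w=0$. A bracket of two of the fields
$L,\Lb,T$ annihilates $z$ and $\bar z$. So it is a multiple of $T$, found by
evaluating on $w$:
\begin{equation}\label{br1}
[\Lb,L]=\ell\,T,\qquad[T,\Lb]=0,\qquad TL=(L+q)T.
\end{equation}
Thus Levi nondegeneracy means $\ell\neq0$, and $\overline{\ell T}=-\ell T$.
Next, $L,Y,Z$ form a frame, and they take on $(z,w,p)$ the values $(1,p,F)$,
$(0,1,0)$, $(0,0,1)$, whence:
\begin{equation}\label{br2}
[Z,L]=Y+GZ,\qquad[Y,L]=(YF)\,Z,\qquad[Y,Z]=0.
\end{equation}
Applying \eqref{br1} to $p$, and its last relation to $\bar w$, for which
$T\bar w=e^{-\lambda}$, we get:
\begin{equation}\label{basic}
G=\frac{L\ell}\ell+q,\quad\Lb q=T\ell,\quad
YF=Lq+q^2-qG=\ell\,L\Big(\frac q\ell\Big),\quad q=L\lambda.
\end{equation}

\subsection{The cancellation}
From \eqref{br1} and \eqref{basic}, we have in $\D_1$:
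\begin{equation}\label{key}
\ell R=\Lb G=Lr+2\,T\ell.
\end{equation}
For smooth $\varphi$, we have $ZR=\Lb(R/\ell)+\ell^{-2}\,r\,\Lb G$. The product
$r\,\Lb G$ is not defined by our rules in class $\CC^3$, but \eqref{key} turns
it into $\frac12L(r^2)+2r\,T\ell$, which is. We have obtained:

\begin{Lemma}
For smooth $\varphi$, one has $S=Z^3F$ and $\K=J\,Z^4F$.\qed
\end{Lemma}

\section{The Connection and Its Hermitian Form}

\subsection{Curvature}\label{ss-curv}
In this subsection, $L,Y,Z$ is any smooth or holomorphic frame satisfying
\eqref{br2} for a function $F$, with $G=ZF$, $R=ZG$, $S=ZR$, and with
$\beta,\gamma$ as in \eqref{defs}. Commuting $Z$ past $L$ three times gives:
\begin{equation}\label{Zbeta}
\begin{gathered}
Z\beta=2\gamma,\qquad
Z\gamma=\tfrac16YR-\tfrac16LS+\tfrac1{18}R^2-\tfrac19GS,\\
Z^2\gamma=-\big(\tfrac16L+\tfrac5{18}G\big)ZS.
\end{gathered}
\end{equation}
Let $E_{ij}$, $0\leqslant i,j\leqslant2$, be the elementary matrices. Define
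$\nabla_Xe_i=\sum_j\omega(X)_{ij}e_j$ by $\omega(Z):=E_{12}$ and:
\[
\omega(L):=\begin{pmatrix}0&1&0\\ \beta&\frac13G&0\\
\gamma&\frac16R&-\frac13G\end{pmatrix},\qquad
\omega(Y):=\begin{pmatrix}0&0&1\\ \gamma&\frac16R&-\frac13G\\
Z\gamma&\frac16S&-\frac16R\end{pmatrix}.
\]
The curvature is
$\Theta(X,X')=X\omega(X')-X'\omega(X)+[\omega(X'),\omega(X)]-\omega([X,X'])$.
Matrix multiplication, with \eqref{defs} and \eqref{Zbeta}, gives:
\begin{equation}\label{curv}
\begin{gathered}
\Theta(Z,L)=0,\qquad
\Theta(Z,Y)=\tfrac16(ZS)\,E_{21}+(Z^2\gamma)\,E_{20},\\
\Theta(Y,L)=\Lambda\,E_{10}+\Lambda'E_{20},\qquad
\Lambda:=Y\beta-L\gamma+\tfrac23G\gamma-\tfrac16R\beta,
\end{gathered}
\end{equation}
for some function $\Lambda'$. If $Z^4F=0$, then $\Theta(Z,\cdot)=0$, and the
Bianchi identity reads $Z\Theta(Y,L)+[\Theta(Y,L),E_{12}]=0$. This yields:

\begin{Lemma}\label{bianchi}
If $Z^4F=0$, then $\Lambda'=Z\Lambda$ and $Z^2\Lambda=0$. If moreover
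$\Lambda=0$, then $\omega$ is flat.\qed
\end{Lemma}

\subsection{Reality}
We return to $M$. The next computations will serve for rough $\varphi$ as well,
so we assume only:
\begin{equation}\label{H}
\varphi\in\CC^3,\qquad G\in\CC^1,\qquad LR,\ ZR\in\CC^0,\qquad Z\beta=2\gamma.
\end{equation}
Then $R,\beta,\gamma$ and $\omega(L)$ are continuous, and $\Lambda\in\D_1$.

Since $\ell T$ is purely imaginary, $\ell=igw_u$ with $g$ real. Using the real
cube root, set $\nu:=w_u(g|w_u|^4)^{-1/3}$ and $\mu:=\overline\nu$. These
$\CC^1$ functions satisfy $\mu^2\nu=i/\ell$ and $\nu/\mu=e^\lambda$. Let $m$ be
a local logarithm of $\mu$. Applying $L$ to these two relations and using
\eqref{basic}, we get:
\begin{equation}\label{h1}
Lm=-\tfrac13G,\qquad L\overline m=\sigma.
\end{equation}
Put $\eta:=Tm+\frac16R$. We claim that:
\begin{equation}\label{h2}
\begin{aligned}
L\sigma&=\beta+\tfrac13G\sigma-\sigma^2,&\qquad
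(L+q)\eta&=-\gamma-\tfrac16\sigma R,\\
L\overline\sigma&=-\ell\,(2\eta-Tm),&
\Lb\sigma&=-\ell\,(2\eta+T\overline m).
\end{aligned}
\end{equation}
The first identity restates the formula for $YF$ in \eqref{basic}. The second
follows from $(L+q)Tm=TLm=-\frac13(YG+qR)$. The third is
$L\Lb m=\Lb Lm-\ell\,Tm$. The fourth follows from
$\Lb q=T\ell=-\ell\,T(2m+\overline m)$.

Comparing the fourth identity with the conjugate of the third shows that
$\ell\eta$ is real. As $i\nu=|\nu|^4\ell$, the continuous matrix:
\[
h:=\begin{pmatrix}0&0&-i\nu\\0&1/(\mu\nu)&-i\nu\sigma\\
i\mu&i\mu\overline\sigma&i\nu\eta\end{pmatrix}
\]
is Hermitian. It has determinant $-1$ and signature $(2,1)$.

\begin{Proposition}\label{real}
Under \eqref{H}, one has:
\begin{gather}
Lh=\omega(L)\,h+h\,\omega(\Lb)^*,\qquad
\Lb h=\omega(\Lb)\,h+h\,\omega(L)^*,\label{par}\\
L\big(\overline{ZR}\big)=-6i\nu^3\Lambda\quad\text{in }\D_1.\label{dual}
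\end{gather}
\end{Proposition}

\proof
Here $\omega(\Lb)=\ell E_{12}$. So, in terms of the columns $h_0,h_1,h_2$ of
$h$, the first equation \eqref{par} says:
\[
Lh_0=\omega(L)h_0,\qquad Lh_1=\omega(L)h_1+\overline\ell\,h_2,\qquad
Lh_2=\omega(L)h_2.
\]
The equation for $h_0$ is \eqref{h1}. The one for $h_2$ is \eqref{h1} together
with the first line of \eqref{h2}. The one for $h_1$ follows from \eqref{h1},
from $L\overline\sigma=-\ell(\eta+\frac16R)$ and from
$i\nu\overline\ell=-i\mu\ell=1/(\mu\nu)$. The second equation \eqref{par} is
the adjoint of the first.

Next, the reality of $\ell\eta$ means
$\frac16\overline R=(\ell/\overline\ell)(\eta+T\overline m)$. We apply $L$,
using $\ell/\overline\ell=-e^\lambda$, $(L+q)T\overline m=T\sigma$ and
$\ell/\overline\ell{}^{\,2}=-i\nu^3$:
\[
\overline{ZR}=6i\nu^3\big(\gamma+\tfrac16\sigma R-T\sigma\big).
\]
Applying $T$ to the first identity \eqref{h2} gives, since $q=\sigma+\frac13G$:
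\[
(L+3\sigma)T\sigma=T\beta+\tfrac13\sigma\,TG
=Y\beta+2q\gamma+\tfrac13\sigma(YG+qR).
\]
Consequently:
\[
(L+3\sigma)\big(\gamma+\tfrac16\sigma R-T\sigma\big)
=-\Lambda+\sigma\big(\gamma-\tfrac13YG+\tfrac16LR-\tfrac1{18}GR\big)=-\Lambda,
\]
which is \eqref{dual}, because $L\nu=\sigma\nu$.
\endproof

\subsection{Normality}
Let $\varphi$ be smooth. By \eqref{par} and $\Theta(Z,L)=0$, the form $h$ is
parallel along $L$, $\Lb$ and their bracket, hence parallel. So is
$e_0\wedge e_1\wedge e_2$, because $\omega$ is trace free. Consider the
unimodular frames whose first vector lies in the null line $\C e_0$ and whose
Gram matrix is $E_{11}+iE_{20}-iE_{02}$. They form a principal bundle under the
$5$-dimensional stabilizer of a null line in $SU(2,1)$, and $\nabla$ induces on
it an $\mathfrak{su}(2,1)$-valued form. Since:
\[
\nabla e_0=dz\,e_1+(dw-p\,dz)\,e_2,
\]
this form is a Cartan connection. It induces the CR structure of $M$, because
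$\C e_0$ is parallel exactly along $\Lb$.

Through the trace form, the covectors $\omega_{01},\omega_{12},\omega_{02}$
correspond to $E_{10},E_{21},E_{20}$. By \eqref{curv}, the curvature function
is a sum of terms $X\wedge X'\otimes X''$ of homogeneity $4$ or $5$, in which
$X,X',X''$ all lie in $\langle E_{10},E_{20}\rangle$ or all lie in
$\langle E_{21},E_{20}\rangle$. Both spaces are abelian, so the codifferential:
\[
\partial^*(X\wedge X'\otimes X'')
=X\otimes[X',X'']-X'\otimes[X,X'']-[X,X']\otimes X''
\]
annihilates each term. The connection is therefore regular and normal. After
division by the center of $SU(2,1)$, such a connection is determined up to
isomorphism by the CR structure \cite[Theorem 3.1.14 and \S4.2.4]{CS}.

Its two curvature coefficients of homogeneity $4$ are $\K/(6J)$ and $\Lambda$,
and by \eqref{dual} the second is a nonzero multiple of the conjugate of the
first. Finally, in the frame $(e_0,e_1,\ell e_2)$, and with
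$\partial_u=w_u(Y+qZ)$, the matrices $\omega$ and $h$ become \eqref{hatomega}
and \eqref{hath}. The first assertion is proved.

\section{Weak Calculus for the Curvature}

\subsection{Rough test functions}
A distribution of order $3$ cannot in general be multiplied by the $\CC^2$
function $p$. The next lemma replaces this multiplication. We write
$\xx=(x,y,u)$.

\begin{Lemma}\label{commutator}
Suppose $\varphi\in\CC^3$ and $\K(\varphi)=0$. Let
$\psi_\eps=\Psi(\xx,\varphi_\eps,d\varphi_\eps)$, with $\Psi$ smooth near the
$1$-jets of $\varphi$, and suppose that the $\psi_\eps$ are supported in a
fixed compact set. Then $\int\K(\varphi_\eps)\,\psi_\eps\to0$.
\end{Lemma}

\proof
From $R/\ell=\Lb(\ell^{-2}G)+2\ell^{-2}rG$, we get
$S=\Lb^2(\ell^{-2}G)+\Lb k'+Lk''+k'''$, with $k',k'',k'''$ smooth functions of
$j^3\varphi$. The coefficients of $L$ and $V$ depend on $j^1\varphi$, and in
$\langle\K,\psi\rangle=-\langle S,V\psi\rangle$ they are differentiated at most
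twice. Hence:
\[
\K(\varphi)=\sum_{|\alpha|\leqslant3}\partial^\alpha
\big(k_\alpha(j^3\varphi)\big)
\]
with smooth $k_\alpha$. For $|\alpha|=3$, the function $k_\alpha$ is
$\ell^{-2}G$ times a function of $j^1\varphi$. So it is affine in the third
derivatives of $\varphi$, with coefficients depending on $j^2\varphi$.

Subtracting the mollification of $\K(\varphi)=0$, we get
$\K(\varphi_\eps)=\sum\partial^\alpha d_\alpha^\eps$, where:
\[
d_\alpha^\eps:=k_\alpha(j^3\varphi_\eps)-\big(k_\alpha(j^3\varphi)\big)_\eps.
\]
All the $d_\alpha^\eps$ tend to $0$ locally uniformly. For $|\alpha|=3$, they
are $O(\eps)$, by affineness and because
$|j^2\varphi_\eps(\xx)-j^2\varphi(\xx')|=O(\eps)$ when
$|\xx-\xx'|\leqslant\eps$. On the other hand, $\psi_\eps$ is bounded in
$\CC^2$, and:
\[
\|\psi_\eps\|_{\CC^3}=O\big(1+\|\varphi_\eps\|_{\CC^4}\big)=o(1/\eps),
\]
by local uniform continuity of $j^3\varphi$. So each
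$\int d_\alpha^\eps\,\partial^\alpha\psi_\eps$ tends to $0$.
\endproof

\subsection{Changes of coordinates}
To a holomorphic map $\Phi=(z',w')$ with Jacobian $D\neq0$, associate, with
$X:=\partial_z+\xi\partial_w$, the cubic polynomial in $\xi$:
\[
a^\Phi(\xi):=D^{-1}\big(Xw'\cdot X^2z'-Xz'\cdot X^2w'\big).
\]
On $M$ we have $L^2z'=X^2z'|_{\xi=p}+Fz'_w$, and similarly for $w'$, so that:
\begin{equation}\label{schwarz}
(Lz')^2\,L\Big(\frac{Lw'}{Lz'}\Big)=D\,\big(F-a^\Phi(p)\big).
\end{equation}

\begin{Lemma}\label{invariance}
Condition {\bf (A)} does not depend on the local holomorphic coordinates in
which $M$ is a graph.
\end{Lemma}

\proof
First let $\varphi$ be smooth, and put $n:=Lz'=z'_z+pz'_w$. In the coordinates
$(z',w')$, we have $L'=L/n$, $p'=Lw'/n$, $Z'=D^{-1}n^2Z$, and
$F'=Dn^{-3}(F-a^\Phi(p))$ by \eqref{schwarz}. Since $Z^2n=0$, we have the
operator identity $(n^2Z)^4n^{-3}=n^5Z^4$, whence $Z'^4F'=D^{-3}n^5Z^4F$. The
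form $dz\wedge dw\wedge dp$, a constant multiple of
$J\,dx\wedge dy\wedge du$, is multiplied by $D^2n^{-2}$. Therefore:
\[
\K'\,dx'\wedge dy'\wedge du'=n^3D^{-1}\,\K\,dx\wedge dy\wedge du.
\]
Now let $\varphi\in\CC^3$ satisfy {\bf (A)}, and apply this to $\varphi_\eps$.
The transformed graphing functions converge to $\varphi'$ in $\CC^3$, and
Lemma~\ref{commutator} shows that their curvatures tend to $0$. Hence
$\K(\varphi')=0$.
\endproof

\subsection{The implications {\bf (C)} $\Rightarrow$ {\bf (B)}
$\Rightarrow$ {\bf (A)}}\label{ss-easy}
Assume {\bf (C)}. After a Cayley transform, $\operatorname{Im}w'=|z'|^2$ on
$M$. Applying $L$, we get:
\begin{equation}\label{heis}
Lw'=2i\,\overline{z'}\,Lz',
\end{equation}
and $Lz'\neq0$ because the map is an immersion. As $L\overline{z'}=0$, formula
\eqref{schwarz} gives $F=a^\Phi(p)$. The coefficients of $a^\Phi$ are
continuous CR functions, and {\bf (B)} follows.

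Assume {\bf (B)}. Then $R$ is continuous, hence so is $Lr$ by \eqref{key}, and
$L(r^2)=2r\,Lr$ by Friedrichs' lemma. So $S=\Lb(R/\ell)+rR/\ell=ZR$, and
$\K=J\,Z(ZR)=0$.

Since {\bf (C)} trivially implies {\bf (D)}, it remains to deduce {\bf (C)}
from {\bf (A)} and from {\bf (D)}. The next two sections do both at once.

\section{Holomorphic Extension of the Segre Cubic}

\subsection{Kernels}
By Lemma~\ref{invariance} and a quadratic change of coordinates, we may assume
that $\varphi(0)=0$, that $d\varphi(0)=0$, and that the real Hessian of
$\varphi$ is positive definite. Put $\rho:=v-\varphi$ and
$\Omega:=B\cap\{\rho>0\}$, where $B$ is a small ball centered at $0$, which we
shrink freely. The domain $\Omega$ is convex. For $f(z,w,\xi)$ holomorphic on
$\Omega\times\C$ and for small $\delta>0$, define on $M$ near $0$:
\[
f^\delta:=f(z,w+i\delta,p).
\]

\begin{Lemma}\label{primitive}
Let $f(z,w)$ be holomorphic on $\Omega$, with $f=O(\rho^{-1/2})$. Then
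$f^\delta$ converges in $\D_1$ near $0$, as $\delta\to0$, to a CR distribution.
If the limit is zero, then $f\equiv0$.
\end{Lemma}

\proof
For a small fixed $t>0$, the primitive $P(z,w):=\int_{it}^wf(z,w')\,dw'$ is
holomorphic, and it is continuous up to $M$ near $0$. So $f^\delta=TP^\delta$
converges to $T(P|_M)$. If this limit vanishes, each $P(z,\cdot)$ is constant
on a boundary arc, hence constant.
\endproof

Let $\zz_0=(z_0,w_0)\in B$ project to $\xx_0\in\R^3$. Introduce the following
functions of the point $(z,w)\in M$:
\[
\begin{gathered}
\zeta=(\zeta_1,\zeta_2):=(z-z_0,w-w_0),\qquad\Delta:=\zeta_2-p\zeta_1,\qquad
N:=\frac{(\zeta_2-\xi\zeta_1)^3}{\Delta^5},\\
\mathsf b:=\frac{\bar\zeta_1V\bar\zeta_2-\bar\zeta_2V\bar\zeta_1}{|\zeta|^4}
=2i\,\frac{\rho_{\bar z}\bar\zeta_1+\rho_{\bar w}\bar\zeta_2}{|\zeta|^4},
\qquad\tau:=\frac{\bar\zeta_1+p\bar\zeta_2}{|\zeta|^2\Delta}.
\end{gathered}
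\]
From $\overline w_up=2i\varphi_z$ and convexity, we get for some $c>0$:
\begin{equation}\label{convex}
\begin{aligned}
\operatorname{Re}(i\overline w_u\Delta)
&=\rho(\zz_0)+\varphi(\xx_0)-\varphi(\xx)-d\varphi(\xx)(\xx_0-\xx)\\
&\geqslant\rho(\zz_0)+c\,|\xx-\xx_0|^2.
\end{aligned}
\end{equation}
In particular, $\Delta$ does not vanish when $\zz_0\in\Omega$.

\subsection{Integration by parts}
Suppose for a moment that $\varphi$ is smooth. The cubic:
\begin{equation}\label{cubic}
a(\xi):=F+(\xi-p)G+\tfrac12(\xi-p)^2R+\tfrac16(\xi-p)^3S
\end{equation}
satisfies $Va(\xi)=\frac16(\xi-p)^3\K$. Applying $V$ to
$\zeta_1\tau=\Delta^{-1}-\bar\zeta_2|\zeta|^{-2}$ links the Bochner-Martinelli
kernel to the Cauchy-Leray kernel:
\[
\mathsf b=J\Delta^{-2}-V\tau.
\]
Next, with $\Delta_\xi:=\zeta_2-\xi\zeta_1$, the relations $Zp=1$ and
$Z\Delta=-\zeta_1$ give:
\[
\frac{(-Z)^k}{k!}\,\frac{(\xi-p)^k}{\Delta^2}
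=(k+1)\frac{\Delta_\xi^k}{\Delta^{k+2}}
-k\,\frac{\Delta_\xi^{k-1}}{\Delta^{k+1}},
\]
and the sum over $0\leqslant k\leqslant3$ equals $4N$. In
$Ja(\xi)\Delta^{-2}$, we move all the derivatives $Z$ away from $F$, using
$JZ=V$. This yields:
\begin{equation}\label{parts}
a(\xi)\,\mathsf b=4JFN+VW+\tfrac16\tau(\xi-p)^3\K,
\end{equation}
where $W:=c_0F+c_1G+c_2R-\tau a(\xi)$, and where $c_0,c_1,c_2$ are universal
polynomials in $\zeta_1$, $\xi-p$, $\Delta^{-1}$.

\begin{Proposition}\label{representation}
Let $\varphi\in\CC^3$ satisfy {\bf (A)} or {\bf (D)}. Then there is a cubic
$a(\xi)=\sum_{k\leqslant3}a_k\xi^k$, whose coefficients are CR distributions in
$\D_2$, such that $a(p)=F$. Moreover, for each $\chi\in\CC_c^\infty(B)$ equal
to $1$ near $0$, the coefficients of the polynomial in $\xi$:
\begin{equation}\label{difference}
\langle a(\xi),\chi\mathsf b\rangle-4I(\zz_0,\xi),\qquad
I(\zz_0,\xi):=\int\chi JFN,
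\end{equation}
extend from $\Omega$ as smooth functions of $\zz_0$ near $0$.
\end{Proposition}

\proof
Assume {\bf (A)}, and define $a$ by \eqref{cubic}. The cubics of the
$\varphi_\eps$ converge to $a$ in $\D_2$, so Lemma~\ref{commutator} gives
$Va(\xi)=0$. Write \eqref{parts} for $\varphi_\eps$ and a fixed
$\zz_0\in\Omega$, multiply by $\chi$, and integrate. The last term tends to $0$
by Lemma~\ref{commutator}. So \eqref{difference} equals
$-\langle W,V\chi\rangle$. By \eqref{convex}, $\Delta$ and $\zeta$ stay away
from zero on the support of $V\chi$ when $\zz_0$ is near $0$. Hence this
pairing is smooth in $\zz_0$.

Assume {\bf (D)}. By a theorem of Pinchuk and Tsyganov \cite{PT}, a nonconstant
continuous CR map between connected strongly pseudoconvex hypersurfaces of class
$\CC^k$ in $\C^n$, $k>2$, is a local diffeomorphism of class $\CC^{k-1-\eps}$
for every $\eps>0$. So our map is $\CC^{1,3/4}$. By Lewy's theorem and the
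Schauder estimates, it extends holomorphically to $\Omega$, with the same
regularity up to $M$. After a Cayley transform, we get $\Phi=(z',w')$
satisfying \eqref{heis}, with $D\neq0$ and $Lz'\neq0$, whose second derivatives
are $O(\rho^{-1/4})$.

By Lemma~\ref{primitive}, the coefficients of $a^\Phi$ have CR boundary values
$a_k\in\D_1$. Put:
\[
s_\delta:=\frac{(Lz'^\delta)^2}{D^\delta},\qquad
t_\delta:=\frac{Lw'^\delta}{Lz'^\delta}-2i\,\overline{z'}.
\]
Then $s_\delta=O(1)$, $Ls_\delta=O(\delta^{-1/4})$ and
$t_\delta=O(\delta^{3/4})$. By \eqref{schwarz}:
\[
F-(a^\Phi)^\delta=s_\delta Lt_\delta=L(s_\delta t_\delta)-t_\delta Ls_\delta
\longrightarrow0\quad\text{in }\D_1,
\]
so $a(p)=F$. The distributions $F_k:=a^{(k)}(p)\in\D_1$ satisfy
$VF_k=JF_{k+1}$ and $F_4=0$. Hence the derivation of \eqref{parts} is licit
under the rules of Subsection~\ref{ss-rules}, with $F_1,F_2,F_3,0$ in place of
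$G,R,S,\K$. We conclude as before.
\endproof

\subsection{The main estimate}
A derivative with respect to $w_0$ costs as much as two derivatives along $L$ or
$\Lb$. The next lemma holds because $\varphi$ has three derivatives in the
transversal direction too.

\begin{Lemma}\label{estimate}
Let $\varphi\in\CC^3$. For $\zz_0\in\Omega$ near $0$, $\delta:=\rho(\zz_0)$ and
$|\xi-p(\xx_0)|\leqslant\sqrt\delta$, one has
$\partial_{w_0}^3I(\zz_0,\xi)=O(1/\delta)$.
\end{Lemma}

\proof
For $B$ small, $t:=\operatorname{Re}\Delta$ satisfies $t_u\geqslant\frac12$.
So by \eqref{convex}:
\[
\int_{M\cap B}|\Delta|^{-3}\leqslant
C\int_{\C\times\R}\big(\delta+|\zeta_1|^2+|t|\big)^{-3}=O(1/\delta).
\]
Again by \eqref{convex}, $|\zeta_1|+|p-\xi|\leqslant C|\Delta|^{1/2}$. Give the
weights $1,1,2$ to $\zeta_1,p-\xi,\Delta$. Then
$N=(\Delta+(p-\xi)\zeta_1)^3\Delta^{-5}$ has weight $-4$. On these three
functions, $L,Z,Y$ take the values $(1,F,-F\zeta_1)$, $(0,1,-\zeta_1)$,
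$(0,0,1)$. Since $F\in\CC^1$, it follows that:
\begin{equation}\label{kernels}
N,\ \ LN,\ \ ZN,\ \ YN,\ \ L^2N,\ \ ZLN\quad\text{are all }O(|\Delta|^{-3}).
\end{equation}

We now differentiate $F$ transversally. From $YF=\ell L(q/\ell)$ and
\eqref{br2}, we get $Y^2F=Lf+f'$, with $f'$ continuous and
$f:=\ell\,Y(q/\ell)$. By \eqref{br1} and \eqref{basic}:
\[
f=Tq-\frac q\ell\,\Lb q-q\,\Lb\Big(\frac q\ell\Big)
=(L+q)T\lambda-\Lb\Big(\frac{q^2}\ell\Big).
\]
As $T\lambda\in\CC^1$, the function $\ell f$ is a sum of terms $g_1$,
$g_1Lg_2$, $g_1\Lb g_2$ with $g_1,g_2\in\CC^1$. Now
$\partial_u(g_1Lg_2)-L(g_1\partial_ug_2)$ is continuous, and likewise for
$\Lb$. Hence:
\begin{equation}\label{horizontal}
\partial_u(\ell f)=f_0+Lf_1+\Lb f_2\qquad\text{with }f_0,f_1,f_2\in\CC^0.
\end{equation}

Write $\approx$ for equality modulo $O(1/\delta)$. Terms which contain a
derivative of $\chi$ are $O(1)$, and integrals of the kernels \eqref{kernels}
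against bounded functions are $\approx0$. Using $\partial_{w_0}^3N=-Y^3N$, then
\eqref{divfree}, then $LYN=TLN-qZLN-(YF)ZN$ and $JT=\ell\,\partial_u$, we
obtain:
\[
\begin{aligned}
\partial_{w_0}^3I&\approx\int\chi J\,YF\cdot Y^2N
\approx-\langle Y^2F,\chi J\,YN\rangle\approx\int\chi Jf\,LYN\\
&\approx\int\chi\,\ell f\,\partial_u(LN)
\approx-\langle\partial_u(\ell f),\chi\,LN\rangle.
\end{aligned}
\]
The last pairing is $\approx0$ by \eqref{horizontal} and \eqref{kernels}.
\endproof

\subsection{Boundary values}
Given a holomorphic function $\widetilde F(z,w,\xi)$, assign the weight
$k_1+k_2+2k_3$ to $X^{k_1}\partial_\xi^{k_2}\partial_w^{k_3}\widetilde F$,
where still $X=\partial_z+\xi\partial_w$. Let $\W_k$ be the span of the
products of such derivatives having total weight at most $k$.

\begin{Proposition}\label{extension}
Under {\bf (A)} or {\bf (D)}, the $a_k$ are, near $0$, the restrictions to $M$
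of functions $U_k$ holomorphic on $\Omega$, with $dU_k=O(\rho^{-1/2})$, and of
class $\CC^{0,1/2}$ up to $M$. For $\widetilde F:=\sum U_k\xi^k$, one has near
$0$, as $\delta\to0$:
\begin{equation}\label{weights}
f^\delta\text{ converges uniformly if }f\in\W_3,\qquad
f^\delta=O(\delta^{-1/2})\text{ if }f\in\W_5.
\end{equation}
\end{Proposition}

\proof
\emph{Extension.} Let $[a_k]$ be the distribution
$\psi\mapsto\langle a_k,\psi|_M\rangle$ on $B$, of order at most $2$. Since
$V=-2i(\rho_{\bar w}\partial_{\bar z}-\rho_{\bar z}\partial_{\bar w})$ and
$Va_k=0$, the current $[a_k]\,\overline\partial\rho$ is
$\overline\partial$-closed. So it equals $\overline\partial U_k$ for a
distribution $U_k$, which is holomorphic off $M$. By Levi's theorem,
$U_k|_{\{\rho<0\}}$ extends holomorphically across $0$. Subtracting this
extension and shrinking $B$, we arrange that $U_k=0$ on $\{\rho<0\}$.

The Bochner-Martinelli formula expresses $\chi U_k$ as the convolution of:
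\[
\overline\partial(\chi U_k)
=\chi[a_k]\,\overline\partial\rho+U_k\,\overline\partial\chi
\]
with a locally integrable kernel. The second term contributes a function which
is smooth near $0$. So $U_k$ has order at most $2$ near $0$. Moreover, on
$\Omega$ it differs by a smooth function from a universal constant times
$\langle a_k,\chi\mathsf b\rangle$.

\emph{Estimates.} By Proposition~\ref{representation} and
Lemma~\ref{estimate}, $\partial_w^3\widetilde F=O(1/\rho)$ where
$|\xi-p|\leqslant\sqrt\rho$. Let $\delta=\rho(\zz_0)$ and $p_0=p(\xx_0)$. For a
small fixed $c$, this region contains the polydisc:
\[
\big\{(z_0+t_1,\ w_0+p_0t_1+t_3,\ p_0+t_2)\colon\
|t_1|,|t_2|\leqslant c\sqrt\delta,\ \ |t_3|\leqslant c\delta\big\},
\]
on which $\rho\geqslant\delta/2$. For a derivative $f$ of $\widetilde F$ of
weight $k$, Cauchy's inequalities then give
$\partial_\delta^3f^\delta=O(\delta^{-1-k/2})$. Three integrations in $\delta$
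give \eqref{weights} for such $f$. The case of products follows, because in a
product of weight at most $5$, at most one factor has weight above $3$.

The derivatives $X\partial_\xi^k\widetilde F$ and
$\partial_\xi^k\partial_w\widetilde F$, for $k\leqslant3$, lie in $\W_5$. Hence
$dU_k=O(\rho^{-1/2})$. By the Hardy-Littlewood lemma, $U_k|_\Omega$ is
$\CC^{0,1/2}$ up to $M$.

\emph{Identification of the boundary values.} Let $a_k'$ be the continuous
boundary value of $U_k|_\Omega$. Subtract from the distribution $U_k$ the
function equal to $U_k$ on $\Omega$ and to $0$ elsewhere. The difference $U$ is
supported in $M$, it has order at most $2$, and
$\overline\partial U=[a_k-a_k']\,\overline\partial\rho$. Thus
$\rho\,\overline\partial U=0$, and $\rho^3U=0$ by \cite[Theorem 2.3.3]{Ho}.
Since $\rho\in\CC^3$, we have for $n=3,2,1$:
\[
\partial_{\bar w}(\rho^nU)=n\rho_{\bar w}\,\rho^{n-1}U,
\qquad\rho_{\bar w}\neq0.
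\]
So $\rho^2U$, $\rho U$ and $U$ vanish in turn, and $a_k=a_k'$.
\endproof

\section{Integration of the Flat Connection}

\subsection{Flatness on the pseudoconvex side}
On $\Omega\times\C$, the holomorphic fields
$\widetilde L:=X+\widetilde F\partial_\xi$, $\partial_w$, $\partial_\xi$
satisfy \eqref{br2}. We mark with a tilde the objects that
Subsection~\ref{ss-curv} attaches to them. The fields $\widetilde L$ and
$\partial_\xi$ map $\W_k$ to $\W_{k+1}$, while $\partial_w$ maps it to
$\W_{k+2}$. Therefore:
\[
\widetilde G\in\W_1,\qquad\widetilde R,\widetilde\beta\in\W_2,\qquad
\widetilde\gamma\in\W_3,\qquad\widetilde\Lambda\in\W_4.
\]
Since $a(p)=F$ and $\widetilde F_w\in\W_2$, we have
$F-\widetilde F^\delta=O(\delta)$. The chain rule reads:
\begin{equation}\label{chain}
Zf^\delta=(f_\xi)^\delta,\qquad Yf^\delta=(f_w)^\delta,\qquad
Lf^\delta=(\widetilde Lf)^\delta+(F-\widetilde F^\delta)(f_\xi)^\delta,
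\end{equation}
and by \eqref{weights} the last term is $O(\delta^{1/2})$ for $f\in\W_4$.

Let $\delta\to0$ in \eqref{chain}, successively for
$f=\widetilde F,\widetilde G,\widetilde R,\widetilde\beta$. We find that
$G,R,\beta,\gamma$ are the uniform limits of
$\widetilde G^\delta,\widetilde R^\delta,\widetilde\beta^\delta,
\widetilde\gamma^\delta$. We find also that $LG$, $YG$, $ZG$, $LR$ and
$ZR=6a_3$ are continuous, and that $Z\beta=2\gamma$. In particular $G\in\CC^1$,
and \eqref{H} holds. Taking $f=\widetilde\beta$ and $f=\widetilde\gamma$, we
find moreover that $\widetilde\Lambda^\delta\to\Lambda$ in $\D_1$.

Now $L\overline{a_3}=0$, because $a_3$ is CR. So \eqref{dual} gives
$\Lambda=0$.

By Lemma~\ref{bianchi}, $\widetilde\Lambda=\Lambda_0(z,w)+\xi\Lambda_1(z,w)$,
and by \eqref{weights} both coefficients are $O(\rho^{-1/2})$. By
Lemma~\ref{primitive}, they have CR boundary values
$\Lambda_0^0,\Lambda_1^0\in\D_1$, and these satisfy
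$\Lambda_0^0+p\Lambda_1^0=\Lambda=0$. Applying $V$ gives $J\Lambda_1^0=0$. So
both boundary values vanish, and $\widetilde\Lambda\equiv0$ by
Lemma~\ref{primitive}. With Lemma~\ref{bianchi}, we have proved:

\begin{Proposition}
Under {\bf (A)} or {\bf (D)}, condition \eqref{H} holds near $0$, and the
holomorphic connection $\widetilde\omega$ is flat on $\Omega\times\C$.\qed
\end{Proposition}

\subsection{The map to the sphere}
Since $\Omega\times\C$ is convex, there is a holomorphic matrix $\mathsf E$
with $d\mathsf E=\widetilde\omega\,\mathsf E$ and $\det\mathsf E=1$. Its rows
are $s$, $s_z+\xi s_w$, $s_w$, where $s=(s_0,s_1,s_2)$ depends only on $(z,w)$.
At $\xi=0$, and with $(\partial_1,\partial_2):=(\partial_z,\partial_w)$, the
system takes the form:
\begin{equation}\label{system}
\partial_i\partial_js=\sum_k\Gamma_{ij}^k\,\partial_ks+P_{ij}\,s.
\end{equation}
Here the $\Gamma_{ij}^k$ are constant multiples of $U_0,\dots,U_3$. The
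$P_{ij}$ are linear combinations of products and of first derivatives of these
functions, so they are $O(\rho^{-1/2})$. By Gronwall's lemma along vertical
segments, $s$ and $ds$ are bounded near $0$. By \eqref{system} and the
Hardy-Littlewood lemma, $s$ is then $\CC^{1,1/2}$ up to $M$.

Restrict $\mathsf E$ to $M$, with $\xi=p$. This matrix is continuous, and
\eqref{chain} gives $L\mathsf E=\omega(L)\mathsf E$ and
$\Lb\mathsf E=\omega(\Lb)\mathsf E$. By \eqref{par} and Friedrichs' lemma, the
continuous Hermitian matrix:
\[
H:=\mathsf E^{-1}h\,(\mathsf E^*)^{-1}
\]
is annihilated by $L$ and $\Lb$, hence by $[\Lb,L]=\ell T$. So it is constant,
of signature $(2,1)$, and $sHs^*=h_{00}=0$ on $M$. After a constant linear
change of $s$, this equation becomes:
\[
|s_1|^2+|s_2|^2=|s_0|^2.
\]
Then $s_0\neq0$ on $M$, and $\Phi:=(s_1/s_0,s_2/s_0)$ sends $M$ into the unit
sphere. Its Jacobian is a nonzero constant times $s_0^{-3}$, so $\Phi|_M$ is a
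local diffeomorphism. Finally, the $P_{ij}$ cancel in:
\[
\partial_i\partial_j\Phi=\sum_k\Gamma_{ij}^k\,\partial_k\Phi
-\frac{\partial_i\Phi\,\partial_js_0+\partial_j\Phi\,\partial_is_0}{s_0},
\]
and the right-hand side is $\CC^{0,1/2}$ up to $M$. This is {\bf (C)}, and the
second assertion is proved.

\section{Optimality of the Exponent $3$}

\subsection{Tubes}
Let $\varphi=\varphi(x)$ be smooth, with $\varphi''=2e^f$. Then $\ell=ie^f$ and
$G=r=\frac12f'$, so that:
\begin{equation}\label{tube}
\begin{aligned}
-16\,\K&=(e^{-2f}f'')''+(e^{-2f}f'f'')'\\
&=(e^{-2f}f')'''+\tfrac52\,(e^{-2f}f'^2)''+(e^{-2f}f'^3)'.
\end{aligned}
\end{equation}
In the families below, $\varphi(0)$ and $\varphi'(0)$ are kept fixed, $f$
converges uniformly, and $f'$ stays bounded. So $\varphi_\eps$ is bounded in
$\CC^3$ and converges in every $\CC^{2,\alpha}$, $\alpha<1$.

For instance, take $f=\eps x\sin(x/\eps)$ and $\varphi(0)=\varphi'(0)=0$. The
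limit $v=x^2$ is spherical. But $f'$ and $f'^3$ tend weakly to $0$, while
$f'^2$ tends weakly to $x^2/2$, so that:
\[
\K(\varphi_\eps)\longrightarrow-\tfrac5{32}.
\]
This settles the case $\Xi=1$.

\subsection{Arbitrary normalizing factors}
Suppose that the third assertion fails for some $\Xi$. Restrict $\Xi$ to the
jets of tubes, and integrate it against a test function of $(y,u)$ concentrated
near $0$. We get a smooth function $\theta(x,\varphi,\varphi',f)$, and we may
assume $\theta(0,0,0,0)=1$. For every test function $\psi(x)$, the quantity:
\[
Q(\varphi):=-16\int\K\,\theta\psi\,dx
\]
is then continuous along families of the above kind.

First take $f=f_0+\eps^2\sin(x/\eps)$, where $\varphi_0''=2e^{f_0}$ and
$\varphi_0$ is arbitrary. By the first line of \eqref{tube}:
\[
Q=\int e^{-2f}f''\big((\theta\psi)''-f'(\theta\psi)'\big)\,dx.
\]
The integrand is a quadratic polynomial in $f''=f_0''-\sin(x/\eps)$. Its
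coefficients converge uniformly, and the leading one is $e^{-2f}\theta_f\psi$.
Hence:
\[
Q(\varphi_\eps)\longrightarrow
Q(\varphi_0)+\tfrac12\int e^{-2f_0}\theta_f\,\psi\,dx.
\]
As $\psi$ and $\varphi_0$ are arbitrary, $\theta_f\equiv0$.

Next take $f=\eps\,b(x)\sin(x/\eps)$, with $b$ smooth, $|b|\leqslant1$, and
$\varphi_0=x^2$. By the second line of \eqref{tube}:
\[
Q=\int e^{-2f}\big(-f'(\theta\psi)'''+\tfrac52f'^2(\theta\psi)''
-f'^3(\theta\psi)'\big)\,dx.
\]
Here $f'=b\cos(x/\eps)+O(\eps)$. Since $\theta_f=0$, the function $\theta$ and
its total derivative $\theta'$ converge uniformly, while $\theta''=O(1)$ and
$\theta'''=2e^f\theta_{\varphi'}f''+O(1)$. As $\eps\to0$, these last two bounds
are independent of $b$.

The terms $f'\theta\psi'''$ and $f'\theta'\psi''$ tend weakly to $0$. In the
term which contains $f'f''=\frac12(f'^2)'$, we integrate by parts once. With
$\theta_0(x):=\theta(x,x^2,2x,0)$, and for $\psi$ supported in a fixed interval
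where $\operatorname{Re}\theta_0\geqslant\frac12$, we get:
\[
\limsup_{\eps\to0}\Big|Q(\varphi_\eps)-\tfrac54\int\theta_0\,b^2\psi''\,dx\Big|
\leqslant C\,\|\psi\|_{\CC^1},
\]
where $C$ depends neither on $b$ nor on $\psi$. Choose a real $\psi$ with
$\|\psi\|_{\CC^1}\leqslant1$ and with $\int\max(\psi'',0)\,dx$ very large, and
choose $b$ close in $L^1$ to the indicator function of $\{\psi''>0\}$. Then
$Q(\varphi_\eps)$ does not tend to $Q(\varphi_0)=0$. This contradiction
completes the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AMS} M. Aghasi, J. Merker, M. Sabzevari,
\emph{Effective Cartan-Tanaka connections on $\CC^6$-smooth strongly
pseudoconvex hypersurfaces $M^3\subset\C^2$}, arXiv:1104.1509.

\bibitem{AH} A. Andreotti, C. D. Hill,
\emph{E. E. Levi convexity and the Hans Lewy problem, I},
Ann. Scuola Norm. Sup. Pisa {\bf 26} (1972), 325--363.

\bibitem{CS} A. \v Cap, J. Slov\'ak,
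\emph{Parabolic Geometries I}, Amer. Math. Soc., 2009.

\bibitem{Ca1} \'E. Cartan,
\emph{Sur les vari\'et\'es \`a connexion projective},
Bull. Soc. Math. France {\bf 52} (1924), 205--241.

\bibitem{Ca2} \'E. Cartan,
\emph{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de
deux variables complexes, II},
Ann. Scuola Norm. Sup. Pisa {\bf 1} (1932), 333--354.

\bibitem{CET} P. Constantin, W. E, E. S. Titi,
\emph{Onsager's conjecture on the energy conservation for solutions of Euler's
equation}, Comm. Math. Phys. {\bf 165} (1994), 207--209.

\bibitem{EZ} P. Ebenfelt, D. Zaitsev,
\emph{Invariants and umbilical points on three dimensional CR manifolds
embedded in $\C^2$}, arXiv:1605.08709.

\bibitem{Ho} L. H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{IM} A. Isaev, J. Merker,
\emph{On the real-analyticity of rigid spherical hypersurfaces in $\C^2$},
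arXiv:1903.01174.

\bibitem{Kh} Yu. V. Khurumov,
\emph{Boundary smoothness of proper holomorphic mappings of strictly
pseudoconvex domains}, Mat. Zametki {\bf 48} (1990), no.~6, 149--150.

\bibitem{KZ} I. Kossovskiy, D. Zaitsev,
\emph{Sphericity and analyticity of a strictly pseudoconvex hypersurface in low
regularity I}, arXiv:2506.20177.

\bibitem{LS} L. Lanzani, E. M. Stein,
\emph{The Cauchy integral in $\C^n$ for domains with minimal smoothness},
arXiv:1311.5167.

\bibitem{Me} J. Merker,
\emph{Nonrigid spherical real analytic hypersurfaces in $\C^2$},
arXiv:0910.1694.

\bibitem{Mo} C. B. Morrey,
\emph{On the analyticity of the solutions of analytic non-linear elliptic
systems of partial differential equations, I},
Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{PT} S. I. Pinchuk, Sh. I. Tsyganov,
\emph{The smoothness of CR-mappings between strictly pseudoconvex
hypersurfaces}, Math. USSR-Izv. {\bf 35} (1990), 457--467.

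\bibitem{SM} M. Sabzevari, J. Merker,
\emph{Cartan equivalences for Levi-nondegenerate hypersurfaces $M^3$ in $\C^2$
belonging to General Class I}, arXiv:1401.2963.

\end{thebibliography}

\end{document}
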